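\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\OO}{O}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Finite abelian subgroups of real Cremona groups}
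\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify finite abelian subgroups of the real space Cremona group up to isomorphism: they are exactly the finite abelian subgroups of $\OO(2)^3$. In arbitrary rank $n$, we prove that the same description, with $\OO(2)^n$, holds for all abelian $2$-groups, and that it has at most finitely many minimal exceptions among all finite abelian groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The classification problem}
Let $\Cr_n(k)=\Bir(\PP^n_k)$ be the Cremona group of rank $n$ over a field $k$. Finite subgroups of $\Cr_2(\CC)$ were described by Blanc \cite{Bla} in the abelian case and by Dolgachev and Iskovskikh \cite{DI} in general. Over the reals, Yasinsky treated the groups of odd order \cite{Yas16} and the groups acting minimally on del Pezzo surfaces \cite{Yas19}. In particular, he showed that an elementary abelian $p$-subgroup of $\Cr_2(\RR)$ has rank at most $4$ for $p=2$, and at most $2$ for odd $p$.

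In rank three only special classes of groups are understood. Cheltsov, Pinardin and Prokhorov found the finite simple subgroups of $\Cr_3(\RR)$ \cite{CPP}. The finite abelian subgroups of $\Cr_3(\CC)$ were determined by Loginov, partly with Pinardin and Zhang \cite{Log1,LPZ,Log3}. In arbitrary dimension $n$, Koll\'ar and Zhuang \cite{KZ} proved that an abelian $p$-group acting faithfully on a rationally connected variety has rank at most $pn/(p-1)$. Haution \cite{Hau26} obtained bounds which depend on the roots of unity in $k(\zeta_p)$. These results are far from a list of abelian subgroups. Over $\CC$, the search for such a list runs into the rationality problem for Fermat-type Fano varieties.

We show that over $\RR$ the answer is simple and does not depend on the dimension in any essential way. Let
\[
G\cong\ZZ/d_1\times\dots\times\ZZ/d_r,\qquad 1<d_1\mid d_2\mid\dots\mid d_r .
\]
Suppose that $a$ of the invariant factors $d_i$ are equal to $2$, and $b$ of them are greater than $2$. Define the \emph{weight} of $G$ by
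\[
w(G)=a+2b .
\]
If $b>0$, denote by $d(G)$ the smallest invariant factor greater than $2$.

\begin{thm}\label{thm: main}
For every $n\geqslant1$ there is a number $d_0(n)$ with the following property. Let $G$ be a finite abelian group, and assume that at least one of the following holds:
\begin{enumerate}
\item[(i)] $n\leqslant3$;
\item[(ii)] $b=0$, or $d(G)$ is divisible by $4$ (this includes all abelian $2$-groups);
\item[(iii)] $d(G)>d_0(n)$.
\end{enumerate}
Then the following conditions are equivalent:
\begin{enumerate}
\item $w(G)\leqslant 2n$;
\item $G$ embeds into $\OO(2)^n$;
\item $G$ embeds into $\Cr_n(\RR)$;
\item $G$ acts faithfully on a rationally connected real variety of dimension $n$ with a smooth real point.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor: rank three}
Up to isomorphism, the finite abelian subgroups of $\Cr_3(\RR)$ are exactly
\[
\ZZ/k\times\ZZ/l\times\ZZ/m,\quad (\ZZ/2)^2\times\ZZ/2k\times\ZZ/2l,\quad (\ZZ/2)^4\times\ZZ/2k,\quad (\ZZ/2)^6,
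\]
where $k,l,m\geqslant1$.
\end{cor}

Comparing with \cite{Log3}, one sees that a finite abelian subgroup of $\Cr_3(\CC)$ fails to embed into $\Cr_3(\RR)$ exactly when it contains $(\ZZ/3)^4$, $\ZZ/2\times(\ZZ/4)^3$ or $(\ZZ/2)^3\times(\ZZ/4)^2$. Our proof uses neither the complex list nor any classification of Fano threefolds.

The higher-dimensional part of Theorem \ref{thm: main} rests on the next statement, which needs neither rational connectedness nor real points.

\begin{thm}\label{thm: parity}
Let $X$ be a smooth projective real variety of dimension $n$ such that $\chi(X,\cO_X)$ is odd. If $(\ZZ/2)^a\times(\ZZ/4)^b\subset\Bir(X)$, then $a+2b\leqslant2n$.
\end{thm}

\subsection{$G$-varieties}\label{subsec: setup}
The implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ hold for all $G$ and $n$. Indeed, $\OO(2)$ contains all finite cyclic groups and $(\ZZ/2)^2$, and the inequality $w(G)\leqslant 2n$ means that $b+\lceil a/2\rceil\leqslant n$. Further, $\OO(2)\cong\OO(2)/\{\pm1\}\subset\PGL_2(\RR)$, so $\OO(2)^n$ acts faithfully on $(\PP^1_\RR)^n$.

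Denote by $\cG_n$ the class of finite abelian groups satisfying (4). It is closed under passing to subgroups. We have to bound the weight on $\cG_n$.

Let $\Gamma=\Gal(\CC/\RR)=\langle\sigma\rangle$. By a \emph{$G$-Fano variety} we mean a real projective variety $X$ with terminal singularities and a faithful $G$-action, such that $-K_X$ is ample and every $G\times\Gamma$-invariant Weil divisor on $X_\CC$ is $\QQ$-Cartier and numerically proportional to $K_X$. We do not require $X$ to have real points.

Let $G$ act faithfully on a rationally connected real variety of dimension $n\geqslant 1$. By the equivariant minimal model program \cite{BCHM,Pro21}, this variety is $G$-birational over $\RR$ to a variety $X$ of one of two types:
\begin{itemize}
\item $X$ is a $G$-Fano variety;
\item there is a $G$-equivariant fibration $X\to B$, where $0<\dim B<n$, whose base and general fibers are rationally connected.
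\end{itemize}
In the second case we get an exact sequence
\begin{equation}\label{eq: fibration}
1\to G'\to G\to G''\to1,
\end{equation}
where $G''$ acts faithfully on $B$ and $G'$ acts faithfully on a general fiber. Having a smooth real point is a birational property, and it implies that the real points are Zariski dense. So, if we start with a variety as in (4), then the fiber through a general real point shows that $G'\in\cG_{n-\dim B}$, and clearly $G''\in\cG_{\dim B}$.

\subsection{Some comments on the remaining cases}
Both theorems are false over $\CC$.

\begin{ex}
The group $(\ZZ/3)^3$, of weight $6$, acts on the Fermat cubic surface. The group $\ZZ/2\times(\ZZ/4)^2$, of weight $5$, acts on the del Pezzo surface $t^2=x^4+y^4+z^4$. Taking products, one gets subgroups of $\Cr_{2m}(\CC)$ of weights $6m$ and $5m$. The parity assumption in Theorem \ref{thm: parity} is also needed: $\ZZ/2\times\ZZ/4$ acts by translations on a real elliptic curve with two ovals.
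\end{ex}

For $n\geqslant4$ our classification is not complete. We do not know whether (4) implies (1) when $d(G)\leqslant d_0(n)$ and $4\nmid d(G)$, and our $d_0(n)$ is not explicit. Note that $G$ contains the group $(\ZZ/2)^a\times(\ZZ/d(G))^b$, which has the same weight, and that $a+b\leqslant 2n$ by \cite{KZ}. Thus in each dimension only finitely many groups remain to be excluded. We do not study conjugacy classes.

The paper is organised as follows. Section \ref{sec: aux} contains preliminary lemmas. In Section \ref{sec: four} we prove Theorem \ref{thm: parity}, and hence case (ii) of Theorem \ref{thm: main}. Case (iii) is deduced from it in Section \ref{sec: large}. Case (i) occupies Sections \ref{sec: surfaces} and \ref{sec: threefolds}.

\subsection{Notation and conventions}
\begin{itemize}
\item Varieties are geometrically integral. A real variety $X$ is rationally connected if $X_\CC$ is. Actions on real varieties are defined over $\RR$.
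\item $G$ is always a finite abelian group, $G[m]$ is its $m$-torsion subgroup, and $G_p$ is its Sylow $p$-subgroup.
\item For a prime power $q$, we denote by $r_q(G)$ the number of invariant factors of $G$ divisible by $q$.
\item A \emph{$G$-sheaf} is a $G$-equivariant coherent sheaf.
\item A \emph{reflection} is a non-trivial automorphism of finite order that fixes pointwise a divisor on the complex variety.
\end{itemize}

\section{Some auxiliary results}\label{sec: aux}

\subsection{Weights}
For a prime power $q>2$ put
\[
w_q(G)=\max\{r_2(G),r_q(G)\}+r_q(G).
\]
This number counts twice each invariant factor divisible by $q$, and once each remaining even invariant factor. Hence $w_q(G)\leqslant w(G)$, and
\begin{equation}\label{eq: weight}
w(G)=w_q(G)\quad\text{if } b=0\text{ or } q\mid d(G).
\end{equation}

\begin{lem}\label{lem: extensions}
Suppose that $G$ fits into an exact sequence \eqref{eq: fibration}. Let $p$ be an odd prime, $q=p^k$ and $q'=p^{\lceil k/2\rceil}$. Then $w_q(G)\leqslant w_{q'}(G')+w_{q'}(G'')$.
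\end{lem}

\begin{proof}
Put $j=\lceil k/2\rceil$. The number $r_{p^j}(G)$ is the rank of $p^{j-1}G_p$. This group is generated by a subgroup of $G'_p$ and $r_{p^j}(G'')$ further elements. Multiplying it by $p^{j-1}$, we get
\[
r_{p^k}(G)\leqslant r_{p^{2j-1}}(G)\leqslant r_{p^j}(G')+r_{p^j}(G'').
\]
It remains to note that $r_2(G)\leqslant r_2(G')+r_2(G'')$.
\end{proof}

\subsection{Equivariant d\'evissage}
Let $G$ act on a projective variety $X$ over $k=\RR$ or $\CC$. For a scheme point $\eta\in X$, denote by $G_\eta$ its stabilizer, by $I_\eta\subset G_\eta$ the kernel of the action on the residue field $\kappa(\eta)$, and by $Z_\eta$ the reduced closure of the orbit of $\eta$. Let $K^c$ be the Grothendieck group of $G$-sheaves supported in codimension at least $c$, and let $\overline K^c$ be its quotient by the image of $K^{c+1}$.

\begin{lem}\label{lem: devissage}
The following assertions hold.
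\begin{enumerate}
\item[(i)] The group $\overline K^c$ is generated by $G$-sheaves on the subschemes $Z_\eta$, where $\eta$ has codimension $c$. The class of such a sheaf $\cF$ depends only on the stalk $\cF_\eta$ with its semilinear $G_\eta$-action.
\item[(ii)] If a character $\psi\colon G\to k^*$ is trivial on $I_\eta$, then $\cF$ and $\cF\otimes\psi$ have the same class in $\overline K^c$.
\end{enumerate}
\end{lem}

\begin{proof}
Filter a sheaf by the powers of the ideal of its reduced support. Each graded piece maps to the sum of its restrictions to the relevant $Z_\eta$, and this map is an isomorphism in codimension $c$. This gives the generators.

An equivariant isomorphism $\cF_\eta\cong\cF'_\eta$ extends to an isomorphism of $G$-sheaves over an invariant dense open subset of $Z_\eta$. The sections of $\cF\oplus\cF'$ lying in its graph over this subset form a $G$-sheaf which maps generically isomorphically to both $\cF$ and $\cF'$. This proves (i).

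In (ii), the character $\psi|_{G_\eta}$ factors through the Galois group of $\kappa(\eta)$ over $\kappa(\eta)^{G_\eta}$. By Hilbert's Theorem 90, there is $f\in\kappa(\eta)^*$ with $gf=\psi(g)f$ for all $g\in G_\eta$. Multiplication by $f$ identifies the two stalks.
\end{proof}

\subsection{Reflections}
Fixed divisors are a standard tool in the study of $G$-Fano threefolds, see e.g. \cite{Pro14}. The real structure restricts them strongly.

\begin{lem}\label{lem: reflections}
Let $X$ be a $G$-Fano variety of dimension $n\geqslant2$, and let $g\in G$ be a reflection. Then $g$ has order $2$, and it fixes pointwise exactly one prime divisor on $X_\CC$. This divisor is ample, $G$-invariant and defined over $\RR$.
\end{lem}

\begin{proof}
Let $S$ be the sum of all prime divisors fixed pointwise by $g$. It is $G\times\Gamma$-invariant, hence ample. Terminal singularities have codimension at least $3$, so $n-2$ general very ample divisors cut out a smooth surface $\Sigma$ in the smooth locus of $X_\CC$. The ample curve $S\cap\Sigma$ is connected. If $S$ were reducible, two of its components would therefore meet at a smooth point of $X_\CC$. This is impossible, since the fixed locus of $g$ is smooth at such points.

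So $S$ is irreducible, and $g$ acts on its normal line at a general point by a scalar $\lambda$ whose order equals that of $g$. Since $\sigma$ is antilinear, preserves $S$ and commutes with $g$, we have $\lambda=\overline\lambda$.
\end{proof}

\subsection{Small orbits}
We use the following result of Koll\'ar and Zhuang, see \cite[Proposition 8 and its proof]{KZ} and also \cite{Hau19}.

\begin{thm}\label{thm: KZ}
An abelian $p$-group acting on a smooth complex projective variety $X$ of dimension $n$ with $\chi(X,\cO_X)=1$ has an orbit of length at most $p^{\lfloor n/(p-1)\rfloor}$.
\end{thm}

Passing to an equivariant resolution, we see that this also holds for terminal Fano varieties. The next lemma relates different primes. The second step of its proof is an elementary form of the localization theorem in equivariant $K$-theory \cite{Tho}.

\begin{lem}\label{lem: localization}
Let $X$ be a complex projective variety with $H^i(X,\cO_X)=0$ for $i>0$. Let $G=E\times\langle g\rangle$ act on $X$, where $E$ is an elementary abelian $2$-group and $g$ has odd prime order $p$. Assume that $\dim X^g\leqslant1$. Then either $E$ has a fixed point on $X$, or a subgroup of index at most $4$ in $E$ fixes pointwise a curve contained in $X^g$.
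\end{lem}

\begin{proof}
Assume that neither holds.

\emph{Step 1. Every $E$-sheaf $\cF$ supported on $X^g$ has even Euler characteristic.}
All $E$-orbits have even length, so this is true for sheaves with finite support. By Lemma \ref{lem: devissage}, we may assume that $\cF$ is a sheaf on the orbit of an irreducible curve $C$, and we may change it at finitely many points. If $C$ is not $E$-invariant, we replace $\cF$ by a direct image from the normalization of this orbit. The latter is a disjoint union of an even number of curves permuted transitively by $E$, and we are done.

Let $C$ be invariant, and let $\nu\colon\widetilde C\to C$ be its normalization. Decompose the generic stalk of $\cF$ into eigenspaces of the kernel of the action of $E$ on $C$. Each character of this kernel extends to $E$. So, by Galois descent, $\cF$ is generically a sum of twists of $\nu_*\cO_{\widetilde C}$ by characters of $E$. The image of $E$ in $\Aut(\widetilde C)$ has order at least $8$, and its point stabilizers are cyclic, hence of order at most $2$. By the Hurwitz formula, $\deg K_{\widetilde C}$ is divisible by $4$. Thus $\chi(\cO_{\widetilde C})$ is even.

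\emph{Step 2.} Let $\zeta$ be a primitive $p$-th root of unity and $R=\ZZ[\zeta,1/p]$. For a $G$-sheaf $\cF$ put
\[
t(\cF)=\sum_i(-1)^i\operatorname{tr}\big(g\mid H^i(X,\cF)\big).
\]
We show that $t(\cF)\in2R$ by induction on the dimension of the support. We may assume that $\cF$ is a sheaf on some $Z_\eta$.

If $g\in I_\eta$, then $\cF$ is a sum of eigensheaves $\cF_j$ of $g$. Each of them is an $E$-sheaf on $X^g$, so $t(\cF)=\sum\zeta^j\chi(\cF_j)\in2R$ by Step 1.

If $g\notin I_\eta$, then $I_\eta\subset E$. Apply Lemma \ref{lem: devissage} (ii) to the character $\psi$ with $\psi(E)=1$ and $\psi(g)=\zeta$. By induction, $(1-\zeta)t(\cF)\in2R$, and $1-\zeta$ is a unit in $R$.

In particular, $1=t(\cO_X)\in2R$, a contradiction.
\end{proof}

\section{Groups of exponent 4}\label{sec: four}

In this section we prove Theorem \ref{thm: parity}. The idea of comparing Euler characteristics of sheaves along the filtration by dimension of support comes from the work of Esnault, Levine and Wittenberg \cite{ELW}; see \cite{Hau19} for its use in fixed point theorems. Here we combine it with twisting by real characters.

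\subsection{A good model}
Let $X$ be as in Theorem \ref{thm: parity} and $G\subset\Bir(X)$. The number $\chi(X,\cO_X)$ is a birational invariant of smooth projective varieties. After regularization and equivariant resolution over $\RR$, we may assume that $G$ acts on $X$ by automorphisms, and freely outside a $G\times\Gamma$-invariant simple normal crossing divisor $D\subset X_\CC$.

Now blow up the strata of $D$ in order of increasing dimension. The components of the new divisor that correspond to strata of the same dimension are disjoint. Thus we may also assume that, for every component $D_j$ of $D$ and every $\gamma\in G\times\Gamma$,
\begin{equation}\label{eq: standard}
\gamma D_j=D_j\quad\text{or}\quad\gamma D_j\cap D_j=\varnothing .
\end{equation}
This is the standard form of Reichstein and Youssin \cite{RY}, with the Galois group included.

\begin{lem}\label{lem: inertia}
Let $\eta$ be a point of codimension $c$ of the real scheme $X$. Assume that $-1$ is not a square in $\kappa(\eta)^{G_\eta}$. Then $I_\eta\cong(\ZZ/2)^s$ with $s\leqslant c$.
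\end{lem}

\begin{proof}
Let $Z\subset X_\CC$ be an irreducible component of the complexified closure of $\eta$. It is fixed pointwise by $I_\eta$. If $-1$ is not a square in $\kappa(\eta)$, then $\sigma Z=Z$. Otherwise there are two components, exchanged by $\sigma$. By assumption, some $h\in G_\eta$ exchanges the square roots of $-1$ in $\kappa(\eta)$, and hence exchanges these components as well. In both cases $Z$ is preserved by an antilinear element $\gamma=h\sigma$ of $G\times\Gamma$.

Let $D_1,\dots,D_m$ be the components of $D$ containing $Z$, so that $m\leqslant c$. By \eqref{eq: standard}, each of them is preserved by $I_\eta$ and by $\gamma$. The group $I_\eta$ acts on the normal bundle of $D_j$ along $Z$ by a character $\psi_j$. Since $\gamma$ commutes with $I_\eta$, we have $\psi_j=\overline\psi_j$. This gives a homomorphism $I_\eta\to\{\pm1\}^m$.

Let $g$ lie in its kernel, and let $z\in Z$ be a general point. The tangent space $(T_zX_\CC)^g$ to the fixed locus of $g$ surjects onto the normal line of each $D_j$. Hence the component of this fixed locus through $z$ is not contained in $D$, and $g=1$.
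\end{proof}

\subsection{Parity of Euler characteristics}
Consider the $\FF_2$-vector spaces
\[
V=\Hom(G,\{\pm1\}),\qquad W=\{\tau\in V:\ \tau(G[2])=1\}.
\]
Then $\dim V=r_2(G)$ and $\dim W=r_4(G)$. For a subspace $U\subset V$ put
\[
\beta(U)=\dim(U\cap W),\qquad\alpha(U)=\dim U-\beta(U),
\]
and for a $G$-sheaf $\cF$ on $X$ put
\[
e_U(\cF)=\sum_{\tau\in U}\sum_i(-1)^i\dim_\RR H^i(X,\cF\otimes\tau)^G\ \in\ZZ/2 .
\]
The function $e_U$ is additive in exact sequences.

\begin{prop}\label{prop: vanishing}
Let $c\geqslant 0$, and suppose that
\begin{equation}\label{eq: condition}
\beta(U)>n-c\qquad\text{or}\qquad\alpha(U)+2\beta(U)>2n-c .
\end{equation}
Then $e_U$ vanishes on $K^c$.
\end{prop}

\begin{proof}
We use descending induction on $c$, the case $c>n$ being trivial. Condition \eqref{eq: condition} for $(U,c)$ implies the same condition for $(U,c+1)$. So $e_U$ factors through $\overline K^c$, and it suffices to consider a $G$-sheaf $\cF$ on $Z_\eta$, where $\eta$ has codimension $c\leqslant n$.

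Suppose first that $-1$ is a square in $\kappa(\eta)^{G_\eta}$. Let $\nu\colon\widetilde Z\to Z_\eta$ be the normalization. There is a $G$-invariant regular function on $\widetilde Z$ whose square is $-1$. Replace $\cF$ by $\nu_*\nu^*\cF$. Then all the spaces $H^i(X,\cF\otimes\tau)^G$ are complex vector spaces, and $e_U(\cF)=0$.

Otherwise $I_\eta\cong(\ZZ/2)^s$ with $s\leqslant c$, by Lemma \ref{lem: inertia}. In particular, all characters from $W$ are trivial on $I_\eta$. We claim that $U=U'\oplus\langle\tau\rangle$, where $\tau\neq1$ is trivial on $I_\eta$ and $(U',c+1)$ satisfies \eqref{eq: condition}.

\smallskip
\textsc{Case $\alpha(U)>c$.} The restriction map $U/(U\cap W)\to\Hom(I_\eta,\{\pm1\})$ has a non-trivial kernel. So there is $\tau\in U\setminus W$ trivial on $I_\eta$. Choose a complement $U'$ containing $U\cap W$. Then $\alpha(U')=\alpha(U)-1$ and $\beta(U')=\beta(U)$, which gives \eqref{eq: condition} for $(U',c+1)$.

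\smallskip
\textsc{Case $\alpha(U)\leqslant c$.} Either inequality in \eqref{eq: condition} now implies $\beta(U)>n-c\geqslant0$. Take a non-trivial $\tau\in U\cap W$ and any complement $U'$. Then $\beta(U')=\beta(U)-1>n-(c+1)$.

\smallskip
This proves the claim. As we work modulo $2$, we have
\[
e_U(\cF)=e_{U'}(\cF)-e_{U'}(\cF\otimes\tau).
\]
By Lemma \ref{lem: devissage} (ii), the class $[\cF]-[\cF\otimes\tau]$ comes from $K^{c+1}$. So the right-hand side vanishes by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: parity}]
An irreducible real representation of $G$ either belongs to $V$ or has dimension $2$. Therefore $e_V(\cO_X)\equiv\chi(X,\cO_X)\equiv1\pmod 2$. For $G=(\ZZ/2)^a\times(\ZZ/4)^b$ we have $\alpha(V)=a$ and $\beta(V)=b$. Proposition \ref{prop: vanishing} with $c=0$ now gives $a+2b\leqslant2n$.
\end{proof}

A smooth projective rationally connected variety has $\chi(\cO)=1$. Applying Theorem \ref{thm: parity} to $G[4]$, we obtain the following.

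\begin{cor}\label{cor: w4}
If $G$ acts faithfully on a rationally connected real variety of dimension $n$, then $w_4(G)\leqslant2n$.
\end{cor}

By \eqref{eq: weight}, this proves Theorem \ref{thm: main} in case (ii).

\section{Groups with large invariant factors}\label{sec: large}

We follow the scheme of Prokhorov and Shramov \cite{PS}, which combines the minimal model program with boundedness of Fano varieties. That large abelian groups give rise to tori is also a known principle, see e.g. \cite{Mor}. Over $\RR$ one gets a compact torus, whose $4$-torsion is controlled by Corollary \ref{cor: w4}.

\begin{lem}\label{lem: torus}
There is a number $c(n)$ such that, for every $G$-Fano variety $X$ of dimension $n$, some real algebraic torus $T$ acts faithfully on $X$, commutes with $G$, and satisfies $[G:G\cap T(\RR)]\leqslant c(n)$.
\end{lem}

\begin{proof}
Terminal Fano varieties of dimension $n$ form a bounded family \cite[Theorem 1.1]{Birkar}. So there are $m$, $N$ and $\delta$, depending only on $n$, such that $-mK_X$ is very ample, the space $H=H^0(X_\CC,-mK_X)$ has dimension at most $N$, and $X_\CC$ is cut out by the space $Q\subset\operatorname{Sym}^\delta H$ of all its equations of degree $\delta$.

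Decompose $H$ into eigenspaces of $G$. Let $\Theta\cong(\CC^*)^l$, $l\leqslant N$, be the torus of operators that are scalar on each eigenspace. The stabilizer of $X_\CC$ in $\Theta$ is the stabilizer of the line $\det Q$ in an exterior power of $\operatorname{Sym}^\delta H$. It is thus the intersection of the kernels of some differences of weights of this representation. These weights are vectors in $\ZZ^l$ bounded in terms of $n$. Hence the number of components of the stabilizer is at most some $c(n)$.

Let $A$ be the image of the stabilizer in $\Aut(X_\CC)$. It is diagonalizable and contains $G$. It is defined over $\RR$, because $\sigma$ permutes the eigenspaces of $G$. We take for $T$ the identity component of $A$.
\end{proof}

\begin{prop}\label{prop: large}
There is a number $q_0(n)$ such that $w_q(G)\leqslant2n$ for every $G\in\cG_n$ and every odd prime power $q>q_0(n)$.
\end{prop}

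\begin{proof}
Put $q_0(0)=1$ and $q_0(n)=\max\{c(n),q_0(n-1)^2\}$, and argue by induction on $n$. If $G$ acts on a fibration as in \S\ref{subsec: setup}, we apply Lemma \ref{lem: extensions}, noting that $q'\geqslant\sqrt q>q_0(n-1)$.

Otherwise $G$ acts on a $G$-Fano variety $X$. Write $q=p^k$, and take $T$ as in Lemma \ref{lem: torus}. The index of $G_p\cap T(\RR)$ in $G_p$ is less than $p^k$. So $T(\RR)$ contains $p^{k-1}G_p$, which has rank $r_q(G)$. The group of real points of a real torus has the form
\[
T(\RR)\cong\SO(2)^t\times\RR^u\times(\ZZ/2)^v .
\]
Since $p$ is odd, $t\geqslant r_q(G)$.

Let $\widehat G\subset\Aut(X)$ be generated by $G$ and the $4$-torsion of $T(\RR)$. This is a finite abelian group with $r_2(\widehat G)\geqslant\max\{r_2(G),t\}$ and $r_4(\widehat G)\geqslant t$. Therefore $w_q(G)\leqslant w_4(\widehat G)\leqslant2n$ by Corollary \ref{cor: w4}.
\end{proof}

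Put $d_0(n)=2\cdot q_0(n)!$. An integer greater than $d_0(n)$ is divisible either by $4$ or by an odd prime power greater than $q_0(n)$. By \eqref{eq: weight}, this proves Theorem \ref{thm: main} in case (iii).

\section{Curves and surfaces}\label{sec: surfaces}

By \eqref{eq: weight} and Corollary \ref{cor: w4}, case (i) of Theorem \ref{thm: main} amounts to the inequality $w_p(G)\leqslant2n$ for all odd primes $p$ and all $G\in\cG_n$, $n\leqslant3$. Passing to a subgroup, we assume from now on that
\[
G=E\times P,\qquad E\cong(\ZZ/2)^s,\qquad P\cong(\ZZ/p)^t,
\]
so that $w_p(G)=\max\{s,t\}+t$. The case $t=0$ is covered by Corollary \ref{cor: w4}, so let $t\geqslant1$. For $n=1$ there is nothing to prove, as finite subgroups of $\PGL_2(\RR)$ are cyclic or dihedral.

For $\RR$-rational surfaces, the first assertion of the next proposition is contained in \cite{Yas16,Yas19}. We need it also for surfaces without real points.

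\begin{prop}\label{prop: surfaces}
Let $G$ act faithfully on a rationally connected real surface. Then $t\leqslant2$. If the surface has a smooth real point, then $w_p(G)\leqslant4$.
\end{prop}

\begin{proof}
Suppose that $G$ acts on a fibration over a curve. Then $G'_p$ and $G''_p$ embed into $\PGL_2(\CC)$, hence are cyclic, and $t\leqslant2$. The second assertion follows from Lemma \ref{lem: extensions} and the case $n=1$.

Now let $G$ act on a $G$-Fano surface $X$, which is smooth. By Lemma \ref{lem: reflections}, the group $P$ contains no reflections. Every subgroup $(\ZZ/p)^2\subset\GL_2(\CC)$ contains one, so the stabilizers of points in $P$ are cyclic. Theorem \ref{thm: KZ} gives $t\leqslant2$. A non-trivial element of $P$ has finitely many fixed points, so $E$ has a fixed point on $X_\CC$ by Lemma \ref{lem: localization}. Thus $s\leqslant2$ and $w_p(G)\leqslant4$.
\end{proof}

\section{Threefolds}\label{sec: threefolds}

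\subsection{Terminal singularities}
Let $(X,x)$ be a germ of a complex terminal threefold, possibly smooth, of index $r$. We recall some facts from the classification of such germs \cite[\S\S3, 6]{Reid}. The index-one cover $(X^\sharp,x^\sharp)$ is either smooth or a hypersurface of multiplicity $2$ in $\CC^4$. The deck group $\mu_r$ acts freely outside $x^\sharp$, and faithfully on the fiber of the canonical sheaf at $x^\sharp$. For a suitable generator, its weights on the Zariski tangent space are
\begin{equation}\label{eq: terminal}
(1,-1,m),\qquad(1,-1,m,0),\qquad\text{or}\qquad(1,1,3,2)\ \text{ with } r=4,
\end{equation}
where $m$ is coprime to $r$.

The rank bound in the next lemma is known \cite{Pro14,Log1}. What we need is the existence of reflections.

\begin{lem}\label{lem: terminal}
Let $A\cong(\ZZ/\ell)^k$, with $\ell$ prime, act faithfully on $(X,x)$.
\begin{enumerate}
\item[(i)] If $\ell=2$ and $k\geqslant4$, then $k=4$ and $A$ contains two distinct reflections.
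\item[(ii)] If $\ell$ is odd and $k\geqslant3$, then $A$ contains a reflection.
\end{enumerate}
\end{lem}

\begin{proof}
The lifts of the elements of $A$ to $X^\sharp$ form an extension of $A$ by $\mu_r$. The action on the canonical sheaf shows that it is central. Let $S$ be its Sylow $\ell$-subgroup. Then $S$ surjects onto $A$ and acts faithfully on the Zariski tangent space at $x^\sharp$.

We claim that $S$ is abelian. Otherwise $[S,S]=\mu_\ell\subset\mu_r$. Since commutators have determinant $1$, every eigenspace of $\mu_\ell$ with a non-trivial character has dimension divisible by $\ell$. By \eqref{eq: terminal}, the sum of these dimensions is $3$. So $\ell=3$ and there is only one such eigenspace. This is impossible, as the weights $1$ and $-1$ both occur.

Thus $S$ acts diagonally in suitable analytic coordinates $x_i$, and it contains $(\ZZ/\ell)^k$. A reflection in $S$ does not lie in $\mu_r$, so it maps to a reflection in $A$.

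(i) Necessarily $k=4$, $X^\sharp\subset\CC^4$, and $S$ contains all sign changes. The changes of sign of $x_1$ and of $x_2$ are reflections of $X^\sharp$. Their product fixes a curve on $X^\sharp$, so it does not lie in $\mu_r$. Hence their images in $A$ are distinct.

(ii) If $X^\sharp$ is smooth, the assertion is clear. Let $X^\sharp=\{\varphi=0\}\subset\CC^4$, where $\varphi$ is semi-invariant. Choose a subgroup $S_0\cong(\ZZ/\ell)^3$ of $S$. It is the kernel of a non-zero character $v=(v_1,\dots,v_4)\in\FF_\ell^4$ of $\mu_\ell^4$. If some $v_i=0$, then $S_0$ contains an element scaling only $x_i$, and it is a reflection.

Assume that all $v_i\neq0$. For $i\neq j$, the group $S_0$ contains a non-trivial element scaling only $x_i$ and $x_j$. So it suffices to show that $X^\sharp$ contains one of the planes $\{x_i=x_j=0\}$. Suppose it does not. Let $e$ be the exponent vector of a quadratic monomial of $\varphi$. Modulo $\ell$, the exponent vector of every monomial of $\varphi$ lies in $e+\FF_\ell v$. For each pair $i\neq j$, some monomial involves neither $x_i$ nor $x_j$, which gives $e_i/v_i=e_j/v_j$ in $\FF_\ell$. Since some $e_i$ vanishes, all $e_i$ are divisible by $\ell$. But $\sum e_i=2$, a contradiction.
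\end{proof}

\subsection{Fano threefolds}
We keep the notation $G=E\times P$ of Section \ref{sec: surfaces}.

\begin{prop}\label{prop: Fano}
Let $X$ be a $G$-Fano threefold. Then $w_p(G)\leqslant6$.
\end{prop}

\begin{proof}
By Lemma \ref{lem: reflections}, the group $P$ contains no reflections. By Lemma \ref{lem: terminal} (ii), the stabilizer in $P$ of any point of $X_\CC$ has rank at most $2$. Theorem \ref{thm: KZ} then gives $t\leqslant3$. If $s\leqslant3$, we are done.

Let $s\geqslant4$. We claim that $s=4$ and that $E$ contains two distinct reflections. Apply Lemma \ref{lem: localization} to a non-trivial element of $P$. If $E$ has a fixed point, the claim is Lemma \ref{lem: terminal} (i). Otherwise a subgroup of rank at least $s-2$ fixes a curve pointwise. The singularities of $X$ are isolated, so this subgroup acts faithfully on the normal plane to the curve at a general point. Hence it is the group of all sign changes in this plane, and the claim follows.

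It remains to exclude the case $(s,t)=(4,3)$. In this case $P$ has no fixed points on $X_\CC$. Let $\tau_1\neq\tau_2$ be reflections in $E$, and let $S_1$ and $S_2$ be their fixed surfaces. These are distinct, because the pointwise stabilizer of a divisor is cyclic. They are numerically proportional, so we may assume that $S_2-S_1$ is nef. Let $S_3$ be the fixed surface of $\tau_1\tau_2$ if this element is a reflection, and put $S_3=0$ otherwise.

By Lemma \ref{lem: reflections}, $S_1$ is a $G$-invariant geometrically irreducible real surface. Let $\widetilde S$ be its normalization, and consider the double cover
\[
\rho\colon\widetilde S\to Y=\widetilde S/\langle\tau_2\rangle .
\]
Away from finitely many points, both $X$ and $S_1$ are smooth. Hence $K_{\widetilde S}\sim_\QQ(K_X+S_1)|_{\widetilde S}$.

At a general point of a curve in $S_1$ fixed by $\tau_2$, the group $\langle\tau_1,\tau_2\rangle$ acts on the normal plane by all sign changes. So exactly one of $S_2$ and $S_3$ contains this curve, and it meets $S_1$ transversally there. Conversely, $\tau_2$ fixes $S_1\cap S_2$ and $S_1\cap S_3$ pointwise. Thus the ramification divisor of $\rho$ is $(S_2+S_3)|_{\widetilde S}$, and
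\[
-\rho^*K_Y\sim_\QQ\big(-K_X+(S_2-S_1)+S_3\big)\big|_{\widetilde S}.
\]
It follows that $-K_Y$ is $\QQ$-Cartier and ample.

The non-klt locus of the normal surface $Y_\CC$ is finite. Since $-K_Y$ is ample, this locus is connected by the Koll\'ar--Shokurov theorem \cite[Theorem 5.48]{KM}. If it is non-empty, it is a single $P$-fixed point. This point has at most two preimages on $\widetilde S_\CC$, and the group $P$, being of odd order, fixes them. Then $P$ has a fixed point on $X_\CC$, which is not the case.

Therefore $Y_\CC$ is a klt del Pezzo surface, and so it is rationally connected \cite{Zhang}. An element of $P$ acting trivially on $Y$ has odd order, so it acts trivially on $S_1$. As $P$ contains no reflections, it is the identity. Thus $(\ZZ/p)^3$ acts faithfully on the real surface $Y$, contrary to Proposition \ref{prop: surfaces}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
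Only the implication $(4)\Rightarrow(1)$ for $n=3$ is left, and it suffices to show that $w_p(G)\leqslant6$ for $G=E\times P\in\cG_3$. If $G$ acts on a fibration as in \S\ref{subsec: setup}, this follows from Lemma \ref{lem: extensions} with $k=1$ and the results of Section \ref{sec: surfaces}. Otherwise we apply Proposition \ref{prop: Fano}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: rank three}]
The inequality $a+2b\leqslant6$ holds for all groups of rank at most $3$. In ranks $4$, $5$ and $6$ it means that $a\geqslant2$, $a\geqslant4$ and $a=6$ respectively. It fails in higher ranks.
\end{proof}

\begin{rem}
The class of varieties in condition (4) is closed under taking quotients by finite groups. So our results also restrict non-abelian groups: if $H\subset\Cr_n(\RR)$ is any finite subgroup, then every abelian subquotient of $H$ belongs to $\cG_n$. In particular, an abelian subquotient of exponent dividing $4$ has order at most $4^n$, and for $n=3$ every abelian subquotient is listed in Corollary \ref{cor: rank three}.
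\end{rem}

\end{document}
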